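\documentclass[a4paper,leqno]{article}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\rank}{\operatorname{rank}}

\title{On linear inequalities for the face numbers of $5$-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many faces can a $5$-polytope with given numbers of vertices and edges have?
We prove asymptotically sharp upper bounds for the faces of each dimension, and deduce all linear inequalities among the numbers of vertices, edges and facets. Our bounds also give two new facets of the cone of $f$-vectors of $5$-polytopes. We do not determine this cone completely: we enclose it in a cone with seven facets, show that five of them are correct, and show that the two cones coincide if and only if one explicit ray is attained.
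\end{abstract}

\section{Introduction}

The $f$-vectors of $3$-polytopes were characterized by Steinitz in 1906. In higher dimensions, a natural first step is to find the linear inequalities they satisfy. Following Ziegler~\cite{Zie02}, let $\cC_d$ be the closed convex cone generated by the vectors $f(P)-f(\Delta_d)$, where $P$ ranges over all $d$-polytopes and $\Delta_d$ is the $d$-simplex. Building on work of Bayer~\cite{Bay87}, Ziegler listed five inequalities which describe $\cC_4$ exactly when the fatness $(f_1+f_2)/(f_0+f_3)$ of $4$-polytopes is unbounded.

The next case is $d=5$; see Werner~\cite{Wer05,Wer09}. Besides the obvious inequalities $f_0\ge 6$, $2f_1\ge 5f_0$ and their duals, there is Kalai's inequality \cite[Section~7]{Kal88}
\begin{equation}\label{eq:Kalai}
3f_2\ge 2f_1+2f_3,
\end{equation}
and there are Hinman's bounds on ratios of face numbers~\cite{Hin23}, which include $f_4\le 2f_1$. The possible pairs $(f_0,f_1)$ were determined by Kusunoki and Murai~\cite{KM19} and by Pineda-Villavicencio, Ugon and Yost~\cite{PUY18}. Our main result bounds the other three face numbers in terms of this pair.

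\begin{theorem}\label{thm:UBT}
Every $5$-polytope satisfies
\[
f_2\le 4f_1-\tfrac{15}{2}f_0+5,\qquad
f_3\le 5f_1-\tfrac{45}{4}f_0+\tfrac{15}{2},\qquad
f_4\le 2f_1-\tfrac{19}{4}f_0+\tfrac{9}{2}.
\]
The duals of stacked polytopes attain all three bounds. For every real $\lambda\ge 5/2$ there is a sequence of $5$-polytopes, with $f_0\to\infty$ and $f_1/f_0\to\lambda$, which attains all three up to $O(\sqrt{f_0})$.
\end{theorem}

Simplicial $5$-polytopes have $f_2=4f_1-10f_0+20$. Hence, unlike in the classical Upper Bound Theorem, they are not the maximizers. The last bound of Theorem~\ref{thm:UBT} completes the list of linear inequalities among vertices, edges and facets:

\begin{corollary}\label{cor:triples}
The closed convex hull of the triples $(f_0,f_1,f_4)$ of $5$-polytopes is given by
\[
f_0\ge 6,\qquad f_4\ge 6,\qquad 2f_1\ge 5f_0,\qquad 8f_1\ge 19f_0+4f_4-18 .
\]
\end{corollary}

By Euler's relation, $\cC_5$ lies in the space of vectors $y=(y_0,\dots,y_4)$ with alternating sum zero. Let $y^*$ denote the reversal of $y$; by polarity, $\cC_5$ is closed under reversal. Define
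\begin{align*}
\nu(y)&=y_0, & \alpha(y)&=8y_1-15y_0-2y_2,\\
\kappa(y)&=3y_2-2y_1-2y_3, & \beta(y)&=4y_1-8y_0-y_2+2y_4,
\end{align*}
and write $\nu^*(y)=\nu(y^*)$, and so on. Let $\cD$ be the cone in this space on which the seven forms $\kappa,\nu,\nu^*,\alpha,\alpha^*,\beta,\beta^*$ are nonnegative. We obtain the following $5$-dimensional counterpart of Ziegler's description.

\begin{theorem}\label{thm:cone}
We have $\cC_5\subseteq\cD$. The five forms $\kappa,\nu,\nu^*,\alpha,\alpha^*$ define facets of $\cC_5$, and the facets of $\cC_5$ and of $\cD$ defined by $\kappa$ are equal. Moreover, $\cC_5=\cD$ if and only if $(0,1,4,3,0)\in\cC_5$.
\end{theorem}

We have not been able to decide whether this last vector lies in $\cC_5$, so the full determination of $\cC_5$ remains open.

For the inequalities, we use Karu's hard Lefschetz theorem~\cite{Kar04} to bound $f_2$ by the total number of stresses on the projections of the graph to dimensions $1,2,3$ and $4$. The delicate case is the planar one. There we prove an extension, to arbitrary polytopes, of Barnette's lower bound on the number of vertices of a simple polytope~\cite{Bar71}. For the facets, we exhibit sequences of polytopes whose $f$-vectors approach sufficiently many rays.

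Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:stress} bounds $f_2$ by stresses, and Section~\ref{sec:ranks} estimates the stresses. The extremal polytopes are constructed in Section~\ref{sec:constr}, which completes the proof of Theorem~\ref{thm:UBT}. Theorem~\ref{thm:cone} and Corollary~\ref{cor:triples} are proved in Section~\ref{sec:cone}, and Section~\ref{sec:remarks} discusses what is left open.

\section{Preliminaries}\label{sec:prelim}

Our terminology for polytopes is that of~\cite{Gru03,Zie95}. For a $d$-polytope $P\subset\R^d$ we write $V$ and $E$ for its sets of vertices and edges, and $P/v$ for the vertex figure at $v\in V$. The {\bf edge vectors} at $v$ are the vectors $u-v$ with $uv\in E$.

\subsection{Stresses and motions}

Let $x_1,\dots,x_d$ be linear coordinates on $\R^d$, and put $\pi_j=(x_1,\dots,x_j)\colon\R^d\to\R^j$. The spaces of {\bf motions} and of {\bf stresses} of the graph projected by $\pi_j$ are
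\begin{align*}
M_j&=\bigl\{\varphi\colon V\to\R^j \bigm| \langle\varphi(u)-\varphi(v),\pi_j(u-v)\rangle=0\ \text{ for all } uv\in E\bigr\},\\
Z_j&=\Bigl\{\omega\in\R^E \Bigm| \sum_{u:\,uv\in E}\omega_{uv}\,\pi_j(u-v)=0\ \text{ for all } v\in V\Bigr\}.
\end{align*}
They are the kernels of the rigidity matrix and of its transpose. If $r_j$ is the rank of that matrix, then
\[
\dim M_j=jf_0-r_j,\qquad \dim Z_j=f_1-r_j .
\]

Two distinct edges span projective lines with at most one common point. After a projective transformation we may therefore assume, as we do in Section~\ref{sec:ranks}, that no two edges of $P$ are parallel. A statement holds for {\bf generic} coordinates if it holds on a nonempty Zariski open set of coordinate systems. In particular, for generic coordinates $x_1$ is injective on $V$, and
\begin{equation}\label{eq:generic}
\dim\pi_j(L)=\min(j,\dim L)
\end{equation}
for every $j$ and every subspace $L$ spanned by edge vectors. We order $V$ by $x_1$, and speak accordingly of the {\bf top} and {\bf bottom} vertex of a face.

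\subsection{Intersection cohomology of fans}

Let $W=\R^{d+1}$, put $\hat v=(v,1)\in W$, and let $\Sigma$ be the fan of all faces of the cone spanned by the vectors $\hat v$, $v\in V$. Its subfan of cones of dimension at most $k$ is denoted $\Sigma_k$. Let $A$ be the ring of polynomials on $W$, with linear forms in degree $1$, and let $\m$ be the ideal generated by $A_1=W^*$. For $\tau\in\Sigma$ let $A_\tau$ be the ring of polynomials on the span of $\tau$.

We need the following facts, due to Barthel, Brasselet, Fieseler and Kaup~\cite{BBFK02}, Bressler and Lunts~\cite{BL03}, and Karu~\cite{Kar04}. They are collected in \cite[Section~2]{Bra06}.

\begin{theorem}\label{thm:IH}
There is a sheaf $\cL$ of graded $A$-modules on $\Sigma$, the open sets being the subfans, with these properties.
\begin{enumerate}[(i)]
\item All restriction maps are surjective.
\item On a simplicial subfan, the sections of $\cL$ are the conewise polynomial functions, that is, the Stanley--Reisner ring of the subfan.
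\item If $\tau$ is the cone over a face $F$, then $A$ acts on the stalk $\cL(\tau)$ through $A_\tau$, and $\cL(\tau)$ is a free $A_\tau$-module with $g_i(F)$ generators of degree $i$, for $0\le i\le\lfloor\dim F/2\rfloor$.
\end{enumerate}
\end{theorem}

Here $g_i$ are the toric $g$-numbers. The only values we use are $g_0=1$ and $g_1=p-3$ for a $p$-gon.

\section{Bounding $f_2$ by stresses}\label{sec:stress}

Restricting a Lefschetz surjection to a subcomplex, in order to bound its number of top faces, is a familiar device for simplicial polytopes; see Kalai~\cite{Kal91}. We apply it to the $2$-skeleton of an arbitrary $5$-polytope. The map $\delta$ below is one of the differentials in Ishida's complex~\cite{Ish87}.

\begin{proposition}\label{prop:stress}
For every $5$-polytope and every choice of coordinates,
\[
f_2\le \sum_{j=1}^4\dim Z_j=4f_1-(r_1+r_2+r_3+r_4).
\]
\end{proposition}

Let $S=\cL(\Sigma_2)$. This is the Stanley--Reisner ring of the graph of $P$, with variables $X_v$, on which $\theta\in W^*$ acts as $\sum_v\theta(\hat v)X_v$. Write $\Tor_i(-)$ for $\Tor_i^A(-,\R)$. The proposition is the combination of the next two lemmas.

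\begin{lemma}\label{lem:tor1}
$f_2\le\dim\Tor_1(S)_3$.
\end{lemma}
\begin{proof}
Let $\tau$ be the cone over a $p$-gonal $2$-face, and let $N_\tau$ be the kernel of $\cL(\tau)\to\cL(\partial\tau)$. By Theorem~\ref{thm:IH},
\[
\dim (N_\tau)_2=6+3(p-3)-2p=p-3,\qquad
\dim (N_\tau)_3=10+6(p-3)-3p=3p-8 .
\]
The linear forms act on $N_\tau$ through a $3$-dimensional space, so $\dim(\m N_\tau)_3\le 3p-9$. Hence $(N_\tau/\m N_\tau)_3\neq0$.

The sequence $0\to\bigoplus_\tau N_\tau\to\cL(\Sigma_3)\to S\to0$ is exact, and therefore so is
\[
\Tor_1(S)_3\longrightarrow\bigoplus_\tau\,(N_\tau/\m N_\tau)_3\longrightarrow\bigl(\cL(\Sigma_3)/\m\cL(\Sigma_3)\bigr)_3 .
\]
By Theorem~\ref{thm:IH}(iii) with $F=P$, the module $\cL(\Sigma)$ is generated in degrees at most $2$. The same holds for its quotient $\cL(\Sigma_3)$. Thus the last term is zero, while the middle term has dimension at least $f_2$.
\end{proof}

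\begin{lemma}\label{lem:tor2}
$\dim\Tor_1(S)_3\le 4f_1-(r_1+r_2+r_3+r_4)$.
\end{lemma}
\begin{proof}
For a vertex $v$ and an edge $e=uv$, let $v^\perp$ and $e^\perp$ be the annihilators in $W^*$ of $\hat v$ and of $\{\hat u,\hat v\}$. They have dimensions $5$ and $4$. Let $S_+$ be the part of $S$ of positive degree, and $J$ the ideal generated by the monomials $X_uX_v$ with $uv\in E$. As graded $A$-modules,
\[
J\cong\bigoplus_{e\in E}\bigl(A/(e^\perp)\bigr)(-2),\qquad
S_+/J\cong\bigoplus_{v\in V}\bigl(A/(v^\perp)\bigr)(-1),\qquad S/S_+=\R .
\]
For a subspace $L\subseteq W^*$, the space $\Tor_i(A/(L))=\bigwedge^iL$ is concentrated in degree $i$. So $\Tor_1(\R)_3$ and $\Tor_1(S_+/J)_3$ vanish, and $\Tor_1(S)_3$ is a quotient of the cokernel of the connecting map
\[
\delta\colon\ \Tor_2(S_+/J)_3=\bigoplus_{v}{\textstyle\bigwedge^2}v^\perp\longrightarrow\bigoplus_e e^\perp=\Tor_1(J)_3 .
\]
It suffices to prove that $\rank\delta\ge r_1+r_2+r_3+r_4$.

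For $\theta\in v^\perp$ we have $\theta X_v=\sum_{u:\,uv\in E}\theta(\hat u)X_uX_v$. Hence, for $\eta_v\in\bigwedge^2v^\perp$, the Koszul boundary of $\eta_v\otimes X_v$ is $\sum_u\eta_v(\hat u,\cdot)\otimes X_uX_v$. The elements of $v^\perp$ are the affine functions on $\R^5$ vanishing at $v$. Identify them with their linear parts, so that each $\eta_v$ becomes a skew-symmetric $5\times5$ matrix. The $uv$-component of $\delta(\eta)$ is then $(\eta_v-\eta_u)(u-v,\cdot)$, and
\[
\ker\delta=\bigl\{(\eta_v)_{v\in V}\bigm|(\eta_u-\eta_v)(u-v,\cdot)=0\ \text{ for all }uv\in E\bigr\}.
\]

Let $K_j\subseteq\ker\delta$ consist of the families whose matrices all vanish outside the upper left $j\times j$ block. Then $K_1=0$ and $K_5=\ker\delta$. For $\eta\in K_{j+1}$, the first $j$ entries of row $j+1$ form an element of $M_j$. This defines a linear map $K_{j+1}\to M_j$ with kernel $K_j$. Consequently
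\[
\dim\ker\delta\le\sum_{j=1}^4\dim M_j=10f_0-(r_1+r_2+r_3+r_4).
\]
As the domain of $\delta$ has dimension $10f_0$, the claim follows.
\end{proof}

\section{The ranks of a generic projection}\label{sec:ranks}

In this section no two edges of $P$ are parallel, and the coordinates are generic. The graph of $P$ is connected, so $r_1=f_0-1$. We estimate $r_2$ first, and then $r_3$ and $r_4$.

\subsection{Estimating $r_2$}

Regard $\R^V$ as an algebra under pointwise multiplication, with unit $1$. For subspaces $T,U\subseteq\R^V$, let $TU$ be the span of all products $tu$. The next lemma is a case of the linear Kneser theorem of Mirandola and Z\'emor~\cite{MZ15}; see also~\cite{HLX02}. We recall the short proof by Dyson's transform.

\begin{lemma}\label{lem:Kneser}
Let $T,U\subseteq\R^V$ be subspaces containing $1$. If $TU$ contains no indicator function of a nonempty proper subset of $V$, then $\dim TU\ge\dim T+\dim U-1$.
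\end{lemma}
\begin{proof}
We use induction on $\dim U$. The case $\dim U=1$ is trivial, so let $\dim U\ge2$.

Suppose first that $tU\subseteq T$ for every invertible $t\in T$. These elements span $T$, because $1\in T$. Hence $TU\subseteq T$, and $T\subseteq TU$ contains every polynomial in a nonconstant function $u\in U$. One such polynomial is the indicator of a level set of $u$, contrary to the hypothesis.

So some invertible $t\in T$ has $tU\not\subseteq T$. Put $T'=T+tU$ and $U'=U\cap t^{-1}T$. Both contain $1$, and
\[
T'U'\subseteq TU,\qquad \dim T'+\dim U'=\dim T+\dim U,\qquad \dim U'<\dim U .
\]
Now apply the induction hypothesis to $T'$ and $U'$.
\end{proof}

For $v\in V$, let $C_v$ be the cone spanned by the edge vectors at $v$, and put $\Omega_v(c)=\int_{C_v}e^{-c(x)}\,dx$ for a linear functional $c$ that is positive on these vectors. Triangulating $C_v$ without new rays gives
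\begin{equation}\label{eq:Omega}
\Omega_v(c)=\sum\frac{|\det(e_1,\dots,e_d)|}{c(e_1)\cdots c(e_d)},
\end{equation}
with one term for each maximal simplicial cone, whose generators $e_i$ are edge vectors at $v$. Thus $\Omega_v$ extends to a rational function, homogeneous of degree $-d$. Brion's formula (\cite{Bri88}; for real polytopes see~\cite{Bar08}) says that
\begin{equation}\label{eq:Brion}
\sum_{v\in V}e^{-c(v)}\,\Omega_v(c)=\int_Pe^{-c(x)}\,dx
\end{equation}
whenever $c$ vanishes on no edge vector.

\begin{lemma}\label{lem:subsum}
For generic $x_1$, we have $\sum_{v\in B}\Omega_v(x_1)\ne0$ for every nonempty proper subset $B$ of $V$.
\end{lemma}
\begin{proof}
It is enough to show that the rational function $\sum_{v\in B}\Omega_v$ is not zero. Take an edge $uv$ with $v\in B$ and $u\notin B$. Choose $c_0$ which vanishes on $u-v$ and is positive on the other edge vectors at $v$. No other edge is parallel to $uv$, so we may also require that $c_0$ vanish on the vector of no other edge. By~\eqref{eq:Omega}, the function $c(u-v)\,\Omega_v(c)$ has a positive limit at $c_0$, whereas $\Omega_w$ is regular at $c_0$ for $w\in B\setminus\{v\}$. So the sum has a pole.
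\end{proof}

\begin{proposition}\label{prop:r2}
Every $d$-polytope with $d\ge2$ satisfies $\displaystyle r_2\ge 2f_0-2-\frac{f_0-2}{d-1}$.
\end{proposition}
\begin{proof}
Let $\mu_{uv}=x_2(u-v)/x_1(u-v)$ be the slope of the projected edge $uv$. By~\eqref{eq:generic}, the slopes are pairwise distinct. Let $U$ be the space of those $\varphi\in\R^V$ for which some $\psi\in\R^V$ satisfies
\begin{equation}\label{eq:psi}
\psi(u)-\psi(v)=\mu_{uv}\bigl(\varphi(u)-\varphi(v)\bigr)\qquad(uv\in E).
\end{equation}
This condition says that $(-\psi,\varphi)\in M_2$, and it determines $\psi$ up to a constant. So $1\in U$ and $\dim M_2=\dim U+1$. We claim that
\begin{equation}\label{eq:orth}
\sum_{v\in V}\Omega_v(x_1)\,\varphi_1(v)\cdots\varphi_{d-1}(v)=0\qquad\text{for all }\varphi_1,\dots,\varphi_{d-1}\in U.
\end{equation}

For a variable $z$, put $c_z=x_2-zx_1$ and $w_v(z)=\Omega_v(c_z)$. By~\eqref{eq:Omega}, the poles of $w_v$ are simple and lie among the slopes of the edges at $v$. Also $(-z)^dw_v(z)\to\Omega_v(x_1)$ as $z\to\infty$. At $z=\mu_{uv}$ we have $c_z(u)=c_z(v)$, only $w_u$ and $w_v$ can be singular, and the right side of~\eqref{eq:Brion} is regular. Hence the residues of $w_u$ and $w_v$ at $\mu_{uv}$ add up to zero.

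Choose $\psi_i$ for $\varphi_i$ as in~\eqref{eq:psi}, and let
\[
q_v(z)=\prod_{i=1}^{d-1}\bigl(z\varphi_i(v)-\psi_i(v)\bigr).
\]
Then $q_u(\mu_{uv})=q_v(\mu_{uv})$ for each edge $uv$, so the rational function $\sum_vw_v(z)q_v(z)$ has no poles. It tends to $0$ at infinity, hence it is identically zero. Multiplying it by $z$ and letting $z\to\infty$ proves~\eqref{eq:orth}.

By~\eqref{eq:orth} and Lemma~\ref{lem:subsum}, the space $U^{d-1}$ lies in a hyperplane of $\R^V$ which contains no indicator of a nonempty proper subset. Since $U\subseteq U^2\subseteq\dots\subseteq U^{d-1}$, Lemma~\ref{lem:Kneser} applies to each product $U^iU$ with $1\le i\le d-2$. Therefore
\[
f_0-1\ge\dim U^{d-1}\ge(d-1)(\dim U-1)+1 .
\]
Substituting $\dim U=2f_0-r_2-1$ gives the result.
\end{proof}

\subsection{Estimating $r_3$ and $r_4$}

From now on $d=5$. Let $d^-(v)$ and $d^+(v)$ be the dimensions of the spans of the edge vectors at $v$ that point down and up, respectively. Group the rows of the rigidity matrix according to the top vertex of the edge, or according to its bottom vertex. In both cases the matrix is block triangular, so by~\eqref{eq:generic}
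\begin{equation}\label{eq:triangular}
r_j\ge\sum_{v}\min\bigl(j,d^-(v)\bigr)\qquad\text{and}\qquad r_j\ge\sum_{v}\min\bigl(j,d^+(v)\bigr).
\end{equation}
This bounds $r_4$, and it also gives a second estimate for $r_2$.

\begin{lemma}\label{lem:r4}
We have $r_4\ge\frac52f_0-1$ and $r_2\ge 2f_0-f_4+3$.
\end{lemma}
\begin{proof}
Every vertex has $d^-+d^+\ge5$. Both terms are positive, except at the top and bottom vertices of $P$. So $\min(4,d^-)+\min(4,d^+)$ equals $4$ at these two vertices and is at least $5$ at all others. Adding the two inequalities~\eqref{eq:triangular} gives $2r_4\ge5f_0-2$.

If $d^-(v)=1$, then exactly one edge goes down from $v$. Some facet contains $v$ but not this edge, and $v$ is the bottom vertex of that facet. The bottom vertex of $P$ is the bottom vertex of at least five facets. Hence at most $f_4-5$ vertices have $d^-=1$, and~\eqref{eq:triangular} gives $r_2\ge2(f_0-1)-(f_4-5)$.
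\end{proof}

To compare $r_3$ with $r_2$ we need a special case of a theorem of Bezdek, Bisztriczky and Connelly~\cite{BBC90} on hyperplane sections.

\begin{lemma}\label{lem:3face}
Each vertex of $P$ is the top or the bottom vertex of some $3$-face.
\end{lemma}
\begin{proof}
The hyperplane $H=\{x_1=x_1(v)\}$ contains no vertex of the $4$-polytope $P/v$. If the lemma fails for $v$, then $H$ meets every $2$-face of $P/v$. The section is then a $3$-polytope whose facets and edges correspond to all the facets and all the $2$-faces of $P/v$. So the graph of the dual of $P/v$ is planar. This is impossible, as the graph of a $4$-polytope contains a subdivision of $K_5$ \cite[Section~11.1]{Gru03}.
\end{proof}

\begin{proposition}\label{prop:r3}
$r_3\ge r_2+\frac12f_0$.
\end{proposition}
\begin{proof}
Define $\Lambda\colon Z_2\to\R^V$ by $\Lambda(\omega)(v)=\sum_u\omega_{uv}\,x_3(u-v)$. Its kernel is $Z_3$, so $\rank\Lambda=r_3-r_2$.

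Each $3$-face $R$ carries Maxwell's stress~\cite{Max64}, defined as follows. On a $2$-face $F$ of $R$, the coordinate $x_3$ is an affine function of $\pi_2$; let $\gamma_F\in\R^2$ be its gradient. Orient $\partial R$. If $F$ lies to the left of the edge $v\to u$ and $F'$ to its right, then $\gamma_F-\gamma_{F'}$ is orthogonal to $\pi_2(u-v)$. Its rotation by a positive right angle therefore equals $\omega^R_{uv}\,\pi_2(u-v)$, for a number $\omega^R_{uv}$ which does not depend on the direction of the edge. Set $\omega^R=0$ on edges not in $R$. Around each vertex the differences of gradients telescope, so $\omega^R\in Z_2$.

We claim that, for generic coordinates, $\Lambda(\omega^R)(v)\neq0$ at every vertex $v$ of $R$. This number is a rational function of the coordinates, so it suffices to find one system in which it is nonzero. Choose a system satisfying~\eqref{eq:generic} in which the fibre of $\pi_2$ through $v$ meets the relative interior of $R$. Near $v$, the boundary of $R$ is then the graph of a convex or concave function which bends along each edge. So the numbers $\omega^R_{uv}$ at $v$ are nonzero and have a common sign. Hence $\sum_u\omega^R_{uv}(u-v)$ is a nonzero vector parallel to $R$. Its first two coordinates vanish, so by~\eqref{eq:generic} its third does not.

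By Lemma~\ref{lem:3face}, either at least half of the vertices are tops of $3$-faces, or at least half are bottoms; say they are tops. For each such $v$ choose a $3$-face $R$ with top $v$. The vector $\Lambda(\omega^R)$ is nonzero at $v$ and vanishes at all higher vertices. These vectors are linearly independent, so $\rank\Lambda\ge f_0/2$.
\end{proof}

\begin{theorem}\label{thm:ineq}
Every $5$-polytope satisfies
\[
f_2\le 4f_1-\tfrac{15}2f_0+5\qquad\text{and}\qquad f_2\le4f_1-8f_0+2f_4-4 .
\]
\end{theorem}
\begin{proof}
By $r_1=f_0-1$, Lemma~\ref{lem:r4} and Proposition~\ref{prop:r3},
\[
r_1+r_2+r_3+r_4\ge 4f_0-2+2r_2 .
\]
So Proposition~\ref{prop:stress} gives $f_2\le4f_1-4f_0+2-2r_2$. For the first inequality use $r_2\ge(7f_0-6)/4$, which is Proposition~\ref{prop:r2} with $d=5$. For the second use $r_2\ge2f_0-f_4+3$ from Lemma~\ref{lem:r4}.
\end{proof}

\section{The polytopes $P(m,k)$ and $Q(N)$}\label{sec:constr}

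Put
\[
\mathbf s=(1,5,10,10,4),\qquad \mathbf c=(0,1,4,5,2),\qquad \mathbf j=(0,1,2,1,0),\qquad \mathbf q=(0,1,4,4,1).
\]
We show that these vectors and their reversals lie in $\cC_5$. The first three come from classical polytopes.

\subsection{Truncating cyclic polytopes}

A simplicial $5$-polytope satisfies the Dehn--Sommerville relations
\begin{equation}\label{eq:DS}
f_2=4f_1-10f_0+20,\qquad f_3=5f_1-15f_0+30,\qquad f_4=2f_1-6f_0+12 .
\end{equation}
The cyclic $5$-polytope on $m$ vertices has $\binom m2$ edges, so letting $m\to\infty$ gives $\mathbf c\in\cC_5$. Stacking a vertex over a simplex facet adds $\mathbf s$ to the $f$-vector, and truncating a simple vertex adds $\mathbf s^*$. Thus $\mathbf s,\mathbf s^*\in\cC_5$. The join of two $m$-gons has $f$-vector $(2m,\,m^2+2m,\,2m^2+2,\,m^2+2m,\,2m)$, so $\mathbf j\in\cC_5$.

For $m\ge6$ and $k\ge0$, obtain $P(m,k)$ from the cyclic polytope on $m$ vertices by stacking once, which creates a simple vertex, and then truncating a simple vertex $k$ times in succession. Then
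\[
f_0(P(m,k))=m+4k+1,\qquad f_1(P(m,k))=\binom m2+10k+5 .
\]

\begin{proof}[Proof of Theorem~\ref{thm:UBT}]
The bound on $f_2$ is in Theorem~\ref{thm:ineq}. By~\eqref{eq:Kalai} and Euler's relation,
\begin{equation}\label{eq:f3f4}
f_3\le\tfrac32f_2-f_1,\qquad f_4=2-f_0+f_1-f_2+f_3\le 2-f_0+\tfrac12f_2 ,
\end{equation}
and substituting the bound on $f_2$ gives the other two bounds.

The simplex attains all three, and adding $\mathbf s^*$ changes the slack in none of them. This settles the duals of stacked polytopes. By~\eqref{eq:DS}, the polytope $P(m,0)$ has equality in~\eqref{eq:f3f4} and misses the bound on $f_2$ by $\frac52(m-5)$. So $P(m,k)$ misses each of the three bounds by less than $4m$. Given $\lambda\ge5/2$, let $k\to\infty$ and take $m=6+\bigl\lfloor\sqrt{(8\lambda-20)k}\bigr\rfloor$. Then $f_1/f_0\to\lambda$ and $m=O(\sqrt{f_0})$.
\end{proof}

\subsection{A fibre product of two $3$-polytopes}

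Fix $N\ge1$, and start from the prism $\Delta_2\times[0,N+1]\subset\R^2\times\R$, whose last coordinate we call the {\bf level}. For $i=1,\dots,N$ in turn, truncate all vertices of the top face as follows. Such a vertex has one downward edge. Cut by the plane through the point of this edge at level $i$ and through two points, close to the vertex, on its two horizontal edges. Each round doubles the number of vertices of the top face. Call the resulting $3$-polytope $T$, and call its non-horizontal $2$-faces {\bf sides}. By construction:
\begin{enumerate}[(a)]
\item Each non-horizontal edge spans exactly one slab $[i,i+1]$, where $0\le i\le N$. This slab is spanned by $3\cdot2^i$ edges and by $3\cdot2^i$ sides.
\item For $1\le i\le N$, there are $3\cdot2^{i-1}$ vertices at level $i$. The same number of sides pass through level $i$, and the same number of sides have their lowest point there.
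\item Every side reaches level $N+1$.
\end{enumerate}
Let $T'$ be the image of $T$ under the reflection $t\mapsto N+1-t$ of levels, and define the $5$-polytope
\[
Q(N)=\bigl\{(a,a',t)\in\R^2\times\R^2\times\R\bigm|(a,t)\in T,\ (a',t)\in T'\bigr\}.
\]

\begin{proposition}\label{prop:Q}
Let $M=9\cdot2^{N-1}$. As $N\to\infty$,
\[
f(Q(N))=NM\cdot(1,4,4,1,0)+O(M).
\]
In particular $\mathbf q^*$ and $\mathbf q$ lie in $\cC_5$.
\end{proposition}
\begin{proof}
The polytope $Q(N)$ is a hyperplane section of $T\times T'$. Its nonempty faces correspond to the pairs $(F,F')$ of faces of $T$ and $T'$ whose relative interiors meet a common level. The dimension of such a face is $\dim F+\dim F'$ if $F$ and $F'$ each lie in one level, and is one less otherwise.

By (a) and (b), at level $i\in\{1,\dots,N\}$ the polytope $T'$ has $3\cdot2^{N-i}$ vertices, and as many sides passing through. The slab $[i,i+1]$ is spanned by $3\cdot2^{N-i}$ edges of $T'$ and by as many sides. No edge of $T$ or $T'$ passes through level $i$. So each $i\in\{1,\dots,N\}$ contributes the following faces.
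\[
\begin{array}{l|c|c}
(F,F')&\text{dimension}&\text{number}\\\hline
\text{two vertices at level } i&0&M\\
\text{a vertex at level $i$ and a side, in either order}&1&2M\\
\text{two edges spanning } [i,i+1]&1&2M\\
\text{an edge spanning $[i,i+1]$ and a side, in either order}&2&4M\\
\text{a side of $T$ starting at level $i$, and a side of $T'$}&3&M
\end{array}
\]
In the last row we used (c): the sides of $T'$ reach level $0$, so such a side overlaps in level with $F$ exactly when it spans $[i,i+1]$.

The pairs not yet counted are those at level $0$ or $N+1$, those of the last three types with $i=0$, and those with $F=T$ or $F'=T'$. There are $O(M)$ of these.
\end{proof}

\section{The cone $\cC_5$}\label{sec:cone}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
The simplex has equality in~\eqref{eq:Kalai} and in both parts of Theorem~\ref{thm:ineq}. So these inequalities, together with $f_0\ge6$, say that $\kappa,\alpha,\beta,\nu$ are nonnegative on $f(P)-f(\Delta_5)$. Applying this to polar polytopes as well, we get $\cC_5\subseteq\cD$.

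Let $\mathbf x=(0,1,4,3,0)$. The seven forms take these values:
\[
\begin{array}{c|ccccccc}
&\kappa&\nu&\nu^*&\alpha&\alpha^*&\beta&\beta^*\\\hline
\mathbf s&0&1&4&5&0&10&0\\
\mathbf s^*&0&4&1&0&5&0&10\\
\mathbf c&0&0&2&0&2&4&0\\
\mathbf c^*&0&2&0&2&0&0&4\\
\mathbf x&4&0&0&0&16&0&8\\
\mathbf x^*&4&0&0&16&0&8&0
\end{array}
\]
Let $\cD'$ be the $4$-dimensional cone generated by these six vectors. Each form is nonnegative on $\cD'$ and vanishes on three linearly independent generators, so it defines a facet of $\cD'$. Six of these facets are cones over triangles. The one defined by $\kappa$ is a cone over the quadrilateral $\mathbf s,\mathbf c,\mathbf s^*,\mathbf c^*$. By the table, each $2$-dimensional face of one of the seven facets lies in a second one. The facet adjacency graph of $\cD'$ is connected, so there are no further facets, and $\cD'=\cD$.

The vectors $\mathbf s,\mathbf s^*,\mathbf c,\mathbf c^*$ lie in $\cC_5$. Hence the faces of $\cC_5$ and $\cD$ defined by $\kappa$ coincide. For the same reason, and since $\cC_5$ is closed under reversal, $\cC_5=\cD$ if and only if $\mathbf x\in\cC_5$.

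Finally, $\mathbf j\in\cC_5$ has $\kappa(\mathbf j)>0$, so $\cC_5$ is $4$-dimensional and $\kappa$ defines a facet of it. The form $\alpha$ vanishes on the linearly independent vectors $\mathbf c,\mathbf q,\mathbf s^*\in\cC_5$, and $\nu$ vanishes on the linearly independent vectors $\mathbf c,\mathbf q,\mathbf j\in\cC_5$. So $\alpha$ and $\nu$ define facets of $\cC_5$, and by symmetry so do $\alpha^*$ and $\nu^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:triples}]
The first three inequalities are clear, and the fourth is in Theorem~\ref{thm:UBT}. Together they define a cone with apex $(6,15,6)$, the triple of the simplex. Its extreme rays have directions
\[
(0,1,0),\qquad(2,5,0),\qquad(4,10,1),\qquad(0,1,2).
\]
These are the projections of $\mathbf j,\mathbf c^*,\mathbf s^*,\mathbf c$. Each of these four vectors is a limit of normalized $f$-vectors of polytopes whose size tends to infinity. So all four are recession directions of the closed convex hull of the triples, which also contains the apex.
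\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The remaining ray}

The vector $\mathbf x$ spans an extreme ray of $\cD$. It therefore lies in $\cC_5$ only if it is a limit of normalized vectors $f(P)-f(\Delta_5)$. By Theorem~\ref{thm:cone}, the equality $\cC_5=\cD$ is thus equivalent to a positive answer to the following question.

\begin{question}
Is there a sequence of $5$-polytopes with $f_0=o(f_1)$, $f_4=o(f_1)$ and $f_2/f_1\to4$?
\end{question}

Cyclic polytopes satisfy the first and third conditions with $f_4/f_1\to2$. The polars of the polytopes $Q(N)$ satisfy them with $f_4/f_1\to1$; indeed, $\mathbf q$ is the midpoint of $\mathbf c$ and $\mathbf x$. We do not know whether a smaller limit is possible.

\subsection{Barnette's theorem}

Proposition~\ref{prop:r2} holds in every dimension, and it contains Barnette's theorem~\cite{Bar71}. Indeed, if $P$ is simple, then small parallel translations of the facets give an $f_{d-1}$-dimensional space of vertex displacements preserving all edge directions. The first coordinate of such a displacement lies in the space $U$ used in the proof, and it vanishes only for the translations in $\ker x_1$. Hence $\dim U\ge f_{d-1}-d+1$, and
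\[
f_0\ge(d-1)(f_{d-1}-d)+2 .
\]
In dimension $5$, the proposition is what allows Theorem~\ref{thm:UBT} to be sharp for duals of stacked polytopes and, asymptotically, for cyclic polytopes. It is natural to ask for a similar interpolation one step higher.

\begin{question}
What are the sharp linear upper bounds on the face numbers of a $7$-polytope in terms of $f_0$, $f_1$ and $f_2$?
\end{question}

\end{document}
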